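\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hh}{\hat{h}_f}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Supp}{\mathrm{Supp}}

\numberwithin{equation}{section}

\begin{document}

\title[On Lehmer's problem over function fields]{On Lehmer's problem for polynomial dynamics over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic zero and let $f\in K[x]$ be a monic centered polynomial of degree $D\geq 3$. In this paper, we prove the dynamical Lehmer inequality $\hh(\alpha)\geq c/[K(\alpha):K]$ for every non-preperiodic point $\alpha$, under an explicit condition on the roots of $f$ at the places of bad reduction. In every degree, the condition holds for a very general polynomial over any complex function field, and for almost all polynomials over $\bZ[t]$ of a given weighted degree. As an application, we bound the number of irreducible factors of $f^j(x)-\beta$ explicitly and independently of $j$.
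\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $k$ be an algebraically closed field of characteristic zero, $K$ the function field of a smooth projective connected curve over $k$ and $\bar{K}$ an algebraic closure of $K$. For a place $v$ of $K/k$, put $|a|_v=\exp(-\ord_v(a))$ and let $\bC_v$ be the completion of an algebraic closure of $K_v$. Let $f\in K[x]$ be a polynomial of degree $D\geq 3$, $f^j$ its $j$-th iterate and $\hh$ its canonical height \cite{CS}. We assume that $f$ is monic and centered, the latter meaning that the coefficient of $x^{D-1}$ is zero. Any polynomial takes this form after an affine conjugation over a finite extension of $K$.

If $f\notin k[x]$, then a point $\alpha\in\bar{K}$ satisfies $\hh(\alpha)=0$ if and only if it is preperiodic \cite{Ben}. Lehmer's problem for $f$ asks whether there exists $c>0$ such that all other points satisfy
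\begin{equation}\label{EqnLehmer}
\hh(\alpha)\geq \frac{c}{d},\qquad d=[K(\alpha):K].
\end{equation}

Over number fields, this is the dynamical Lehmer conjecture \cite[Conjecture 3.25]{Sil_ADS}. It is open even for the power maps, for which Dobrowolski \cite{Dob} proved it up to a power of $\log d$. Habegger--Schmidt \cite{HS1,HS2} obtained the order $d^{-2}$ for certain postcritically finite polynomials, and Mello \cite{Mel} obtained $d^{-1-o(1)}$ for polynomials congruent to $x^{p^r}+b$ modulo a prime $p$. These results rely on a congruence with a Frobenius map, as does the analogue of Dobrowolski's theorem for the Carlitz module due to Denis \cite{Den}.

Over $K$, the inequality (\ref{EqnLehmer}) is trivial when $f\in k[x]$. Otherwise $f$ has places of bad reduction, where the local heights take arbitrarily small positive values, and no place of $K/k$ provides a Frobenius map. Baker \cite{Bak} showed that the positive values of $\hh$ on a fixed finite extension of $K$ are bounded away from zero. For the parallel problem on elliptic curves, Hindry--Silverman \cite{HiSi} proved a bound of order $d^{-2}$ (see also \cite{Sil_Ell}). We have not found in the literature a bound of order $d^{-1}$ for any $f\notin k[x]$. Our purpose is to establish (\ref{EqnLehmer}) for a general polynomial of each degree.

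Let $\beta_1,\ldots,\beta_D\in\bC_v$ be the roots of $f$ and put
\[
h_v=\max\{0,\log|\beta_1|_v,\ldots,\log|\beta_D|_v\}.
\]
Suppose $h_v>0$. Choose $\theta\in\bC_v$ with $\log|\theta|_v=h_v$ and let $\rho_i\in k$ be the residue of $\beta_i/\theta$. Let $V_v\subseteq k$ be the $\bQ$-vector space spanned by the differences $\rho_i-\rho_l$. We say that $v$ is \emph{generic} for $f$ if $h_v>0$ and
\begin{equation}\label{EqnGeneric}
\dim_{\bQ}V_v=D-1,\qquad \{u\in k\mid uV_v\subseteq V_v\}=\bQ.
\end{equation}
This does not depend on $\theta$. For $s\geq 1$, put
\[
c(D,s)=D^{-(D^{s+1}+s+5)}.
\]
Our results are summarized in the following theorem.

\begin{thm}\label{ThmMain}
\begin{enumerate}
\item\label{ThmMain-Lehmer} (Theorem \ref{ThmLehmer}) Let $G$ be a set of $s\geq 1$ places which are generic for $f$ and put $h_G=\min_{v\in G}h_v$. Suppose
\begin{equation}\label{EqnHyp}
\sum_{v\notin G}h_v\leq \frac{h_G}{4D}.
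\end{equation}
Then any $\alpha\in\bar{K}$ with $\hh(\alpha)>0$ satisfies
\[
\hh(\alpha)\geq \frac{c(D,s)\,h_G}{[K(\alpha):K]}.
\]

\item\label{ThmMain-Z} (Corollary \ref{CorZ}) Let $K=k(t)$ and let $e\geq 1$ be an integer. For almost all $f=x^D+\sum_{i=2}^D a_ix^{D-i}$ with $a_i\in\bZ[t]$ and $\deg(a_i)\leq ie$, the inequality (\ref{EqnLehmer}) holds with $c=D^{-D^2-6}e$.

\item (Corollary \ref{CorGeneral}) Let $k=\bC$ and let $\Delta$ be an effective divisor of $K$ of degree greater than twice the genus. Then (\ref{EqnLehmer}) holds for a very general $f=x^D+\sum_{i=2}^D a_ix^{D-i}$ with $a_i\in H^0(i\Delta)$.

\item (Corollary \ref{CorFactors}) Under the assumptions of (\ref{ThmMain-Lehmer}), let $\beta\in K$ satisfy $\hh(\beta)>0$. Then, for any $j$, the polynomial $f^j(x)-\beta$ has at most $\hh(\beta)/(c(D,s)h_G)$ irreducible factors over $K$.
\end{enumerate}
\end{thm}

In (\ref{ThmMain-Z}), the dependence on both $d$ and $e$ is optimal (Remark \ref{RmkSharp}). Lower bounds which are linear in the height of $f$ were obtained over number fields, for points of bounded degree, by Ingram \cite{Ing} and Looper \cite{Loo}. We do not settle Lehmer's problem for an arbitrary $f$: both (\ref{EqnGeneric}) and (\ref{EqnHyp}) are used in the proof.

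The proof runs as follows. From the conjugates of finitely many iterates of $\alpha$, we form a nonzero divisor $\lambda$ with rational coefficients such that $f_*\lambda=0$, and we consider the series
\[
\sum_z\lambda(z)\log\left(1-\frac{z}{x}\right)=ax^{-n}+\cdots\in K[[1/x]].
\]
Since the residue characteristic is zero, this series is bounded by one outside finitely many discs of $\bC_v$, whatever the size of the coefficients of $\lambda$. If $d\,\hh(\alpha)$ is small, then following the series down the tree of the Julia set at a generic place forces $n=D^m-1$ and $a\in\bQ$. The periodic points of $f$ produce exactly these leading terms. Hence we can cancel the leading term again and again without adding any point of positive height, and this is impossible unless $\hh(\alpha)=0$.

Bounding a height through the first nonvanishing coefficient of a power series goes back to Smyth \cite{Smy}. Building such a series from the conjugates of several iterates and continuing it analytically is an idea of Dimitrov \cite{Dim}, which was carried over to dynamics in \cite{HS1,HS2}.

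In \S\ref{SecHeight}, we fix notation on local heights and describe the Julia set at a generic place. In \S\ref{SecDiv}, we replace the series above by a rational function (Proposition \ref{PropModel}) and bound $a$ at an arbitrary place. The leading term is analyzed at a generic place in \S\ref{SecLead}, and Theorem \ref{ThmMain} is deduced in \S\ref{SecProof}.

\section{Canonical heights and Julia sets}\label{SecHeight}

\subsection{Discs and local heights}\label{SubsecLocal}

For each place $v$, we fix a $K$-embedding $\bar{K}\to\bC_v$. The field $\bC_v$ has residue field $k$ and value group $\exp(\bQ)$, and any nonzero rational number has absolute value one. We drop $v$ from $|\cdot|_v$ when it is fixed. For $y,z\in\bC_v^\times$, we write $y\sim z$ if $|y/z-1|<1$. This equivalence relation is compatible with products.

All discs are subsets of $\bC_v$ with radius in $|\bC_v^\times|$. A closed disc of radius $r$ is the disjoint union of infinitely many open discs of radius $r$, which we call its residue classes. A nonconstant polynomial maps a closed disc onto a closed disc, and each residue class onto a residue class \cite[Chapter 3]{Ben_Book}.

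The local canonical height at $v$ is
\[
g_v(z)=\lim_{j\to\infty}D^{-j}\log\max\{1,|f^j(z)|_v\}\qquad (z\in\bC_v).
\]
It satisfies $g_v\geq 0$ and $g_v\circ f=Dg_v$. We have $|f(z)|=|z|^D$ if $\log|z|>h_v$, and $\log|f(z)|\leq Dh_v$ otherwise. This yields
\begin{equation}\label{EqnGreen}
\max\{g_v(z),h_v\}=\max\{\log|z|_v,h_v\}.
\end{equation}
For any $\alpha\in\bar{K}$, we have
\begin{equation}\label{EqnHeight}
[K(\alpha):K]\,\hh(\alpha)=\sum_v\sum_z g_v(z),
\end{equation}
where $z$ runs over the conjugates of $\alpha$ over $K$.

\subsection{The Julia set at a generic place}\label{SubsecJulia}

Let $v$ be generic for $f$. In this subsection and in \S\ref{SecLead}, we use the normalization
\[
\ell(z)=h_v^{-1}\log|z|_v,\qquad g(z)=h_v^{-1}g_v(z).
\]
By (\ref{EqnGeneric}), the $\rho_i$ are distinct. Thus the sets $U_i=\{z\mid \ell(z-\beta_i)<1\}$ are distinct residue classes of the disc $\{\ell\leq 1\}$.

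Let $w=w_1\cdots w_j$ be a word of length $|w|=j$ in the letters $1,\ldots,D$. Define
\begin{gather*}
U_w=\{z\in\bC_v\mid f^{m-1}(z)\in U_{w_m}\text{ for }1\leq m\leq j\},\\
B_w=\{z\in U_w\mid \ell(f^j(z))\leq 1\},\qquad S_w=U_w\setminus\bigcup_{i=1}^D U_{wi},
\end{gather*}
and $\delta_w=f'(\beta_{w_1})\cdots f'(\beta_{w_j})$, so that $\ell(\delta_w)=j(D-1)$. For the empty word, we have $U_\emptyset=\bC_v$ and $\delta_\emptyset=1$. Put
\[
J=\bigcap_{j\geq 0}\bigcup_{|w|=j}U_w.
\]
Then $\bC_v$ is the disjoint union of $J$ and the sets $S_w$.

\begin{lem}\label{LemTree}
Let $w$ be a word of length $j$.
\begin{enumerate}
\item\label{LemTree-Sim} For any $z\neq z'$ in $U_w$, we have $f^j(z)-f^j(z')\sim\delta_w(z-z')$. If $j\geq 1$, then $U_w$ is an open disc which $f^j$ maps bijectively onto $\{\ell<D\}$.
\item\label{LemTree-Disc} The set $B_w$ is a closed disc of radius $|\theta/\delta_w|$, and $U_{w1},\ldots,U_{wD}$ are distinct residue classes of it.
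\item\label{LemTree-Shell} For any $z\in S_w$ and any $i$, we have $\ell(f^j(z)-\beta_i)=D^jg(z)\geq 1$, with equality if $z\in B_w$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $\theta^{-D}f(\theta y)$ has integral coefficients and its reduction has the simple roots $\rho_i$. Thus (\ref{LemTree-Sim}) for $j=1$ follows from Hensel's lemma, and the general case follows by induction. This implies (\ref{LemTree-Disc}). For (\ref{LemTree-Shell}), applying $f^j$ reduces us to $w=\emptyset$. Then $\ell(z-\beta_i)=\max\{1,\ell(z)\}$ for any $i$. Hence $\ell(f(z))=D\max\{1,\ell(z)\}$, and (\ref{EqnGreen}) gives $g(z)=\max\{1,\ell(z)\}$.
\end{proof}

Since the radii of the $B_w$ tend to zero, the set $J$ is homeomorphic to the space of infinite words, with $f$ acting as the shift. In particular, $J$ is compact and $g|_J=0$. Let $\mu$ be the probability measure on $J$ satisfying $\mu(J\cap U_w)=D^{-|w|}$.

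\begin{lem}\label{LemPotential}
Let $w$ be a word of length $j$. For any $z\in U_w$, we have
\[
D^j\int_{J\cap U_w}\ell(x-z)\,d\mu(x)=D^jg(z)-\ell(\delta_w).
\]
\end{lem}
\begin{proof}
Put $u(z)=\int_J\ell(x-z)\,d\mu(x)$. By Lemma \ref{LemTree} (\ref{LemTree-Sim}), the left-hand side equals $u(f^j(z))-\ell(\delta_w)$. Thus it suffices to show $u=g$. This holds on $S_\emptyset$ by Lemma \ref{LemTree} (\ref{LemTree-Shell}). For $z\in U_i$, we have
\[
u(z)=\frac{u(f(z))-(D-1)}{D}+\frac{D-1}{D}=\frac{u(f(z))}{D}.
\]
Hence $u=g$ on every $S_w$. On $J$, the function $u$ is the finite constant $\sum_{m\geq 0}(D-1)D^{-m-1}(1-m(D-1))$, and the same relation shows that this constant is zero.
\end{proof}

\begin{lem}\label{LemClasses}
Let $E$ be a closed disc. If two residue classes of $E$ meet $J$, then $E=B_w$ for some $w$ and the residue classes meeting $J$ are $U_{w1},\ldots,U_{wD}$. In any case, $g$ is constant on the union of the residue classes of $E$ which do not meet $J$.
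\end{lem}
\begin{proof}
Let $x,x'\in J$ lie in distinct residue classes of $E$ and let $w$ be the longest word with $x,x'\in U_w$. Then both $E$ and $B_w$ equal the smallest closed disc containing $x$ and $x'$, and the first assertion follows. If $z$ and $z'$ lie in residue classes of $E$ not meeting $J$, then $|x-z|=|x-z'|$ for any $x\in J$. Thus Lemma \ref{LemPotential} for $w=\emptyset$ gives $g(z)=g(z')$.
\end{proof}

\section{Divisors and their logarithms}\label{SecDiv}

In this section, $v$ is an arbitrary place.

\subsection{Orders and leading coefficients}\label{SubsecOrder}

By a divisor on $\bC_v$ or $\bar{K}$, we mean a $\bQ$-valued function $\lambda$ with finite support $\Supp(\lambda)$. For a subset $E$, put $\lambda(E)=\sum_{z\in E}\lambda(z)$. The push-forward $f_*$ and the pull-back $f^*$ are defined as usual, so that $f_*f^*=D$.

\begin{dfn}\label{DfnOrder}
Let $\lambda$ be a nonzero divisor and put $s_m(\lambda)=\sum_z\lambda(z)z^m$ for $m\geq 0$.
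\begin{enumerate}
\item The \emph{order} of $\lambda$ is the least $n\geq 0$ with $s_n(\lambda)\neq 0$, which exists by the nonvanishing of Vandermonde determinants. If $n\geq 1$, we call $a=-s_n(\lambda)/n$ the \emph{leading coefficient} of $\lambda$.
\item The \emph{mass} of $\lambda$ at $v$ is $M_v(\lambda)=\sum_{z\in\Supp(\lambda)}g_v(z)$.
\item We say that $\lambda$ is \emph{primitive} if $f_*\lambda=0$.
\end{enumerate}
\end{dfn}

Note that the mass depends only on the support. If $n\geq 1$, then we have
\begin{equation}\label{EqnLog}
\sum_z\lambda(z)\log\left(1-\frac{z}{x}\right)=-\sum_{m\geq 1}\frac{s_m(\lambda)}{mx^m}=ax^{-n}+O(x^{-n-1})
\end{equation}
as formal power series in $1/x$.

\begin{lem}\label{LemPrimitive}
Let $\lambda$ be a nonzero primitive divisor of order $n$. Then $n$ is not divisible by $D$. If $n+1$ is divisible by $D$, then $s_{n+1}(\lambda)=0$.
\end{lem}
\begin{proof}
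We have $\sum_z\lambda(z)f(z)^m=0$ for any $m\geq 0$. Since $f$ is monic and centered, $f(x)^m-x^{Dm}$ has degree at most $Dm-2$. Hence $s_{Dm}(\lambda)=0$ whenever $Dm\leq n+1$.
\end{proof}

\subsection{A rational model of the logarithm}\label{SubsecModel}

Let $\lambda$ be a nonzero divisor on $\bC_v$ of order $n\geq 1$ with leading coefficient $a$.

\begin{lem}\label{LemDiscs}
There exists a finite set $\cE$ of disjoint closed discs covering $\Supp(\lambda)$ such that any $E\in\cE$ satisfies $\lambda(E)=0$ and has a residue class $U$ with $\lambda(U)\neq 0$.
\end{lem}
\begin{proof}
Since $s_0(\lambda)=0$, the support has at least two points. Let $E_0$ be the smallest closed disc containing it. We construct $\cE$ inside $E_0$ by induction on the size of the support. If $\lambda(U)\neq 0$ for some residue class $U$ of $E_0$, take $\cE=\{E_0\}$. Otherwise, apply the induction hypothesis to the restriction of $\lambda$ to each residue class of $E_0$ meeting the support. The discs so obtained lie in that residue class, and we take all of them.
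\end{proof}

We fix such a set $\cE$. For $E\in\cE$, let $r_E$ be its radius and let $e_E\geq 2$ be the number of its residue classes $U$ with $\lambda(U)\neq 0$. Put $t_E=\sum_{z\in E}\lambda(z)z$.

\begin{prop}\label{PropModel}
There exist integers $n_E$ with $1\leq n_E\leq e_E-1$ and a monic polynomial $Z\in\bC_v[x]$ of degree $\sum_E n_E-n$ without roots in $\bigcup_E E$ such that, for any choice of points $b_E\in E$, the function
\[
R(x)=a\,Z(x)\prod_{E\in\cE}(x-b_E)^{-n_E}
\]
has the following properties.
\begin{enumerate}
\item\label{PropModel-Bound} If $|x-b_E|\geq r_E$ for all $E$, then $|R(x)|\leq 1$.
\item\label{PropModel-Res} If $|t_E|=r_E$, then $n_E=1$ and $(x-b_E)R(x)\sim -t_E$ on $E$.
\item\label{PropModel-Sum} If $s_{n+1}(\lambda)=0$, then $|\sum_z\ord_z(R)z|\leq\max_E r_E$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $o_E\in E$ and put $t_{E,m}=\sum_{z\in E}\lambda(z)(z-o_E)^m$. Then $|t_{E,m}|\leq r_E^m$. Since $\lambda(E)=0$, we have $t_{E,1}=t_E$ and
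\[
\sum_{z\in E}\lambda(z)\log\left(1-\frac{z}{x}\right)=\sum_{z\in E}\lambda(z)\log\left(1-\frac{z-o_E}{x-o_E}\right)=-\sum_{m\geq 1}\frac{t_{E,m}}{m(x-o_E)^m}.
\]
Take an integer $N$ greater than $n$ and all $e_E$, and consider the rational function
\[
F(x)=-\sum_{E\in\cE}\sum_{m=1}^N\frac{t_{E,m}}{m(x-o_E)^m}.
\]
It agrees with (\ref{EqnLog}) up to $O(x^{-N-1})$. Hence $F=a\prod_z(x-z)^{\ord_z(F)}$ with $\sum_z\ord_z(F)=-n$. Moreover, $|F(x)|<1$ outside $\bigcup_E E$.

Fix $E$ and write $x=o_E+\pi y$ with $|\pi|=r_E$. We equip $\bC_v(y)$ with the Gauss norm, whose residue field is $k(y)$. For $E'\neq E$, we have $|o_E-o_{E'}|>\max\{r_E,r_{E'}\}$, so that the terms of $F$ indexed by $E'$ have norm less than one. Thus the reduction of $F$ is
\[
-\sum_{m=1}^N\frac{\bar{t}_m}{my^m},\qquad \bar{t}_m=\sum_{u\in k}\lambda_u u^m,
\]
where $\lambda_u$ is the value of $\lambda$ on the residue class of $E$ given by $\bar{y}=u$. Exactly $e_E$ of the $\lambda_u$ are nonzero, and their sum is zero. By the nonvanishing of Vandermonde determinants, we have $\bar{t}_m\neq 0$ for some $m$ with $1\leq m\leq e_E-1$. Let $n_E$ be the least such $m$.

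Write $F=F_E\prod_{z\in E}(x-z)^{\ord_z(F)}$. Since $F_E$ has no zero or pole in $E$, the function $F_E/F_E(o_E)$ has reduction one and $F_E(x)\sim F_E(o_E)$ on $E$. Comparing the leading terms of the reductions at $y=\infty$, we obtain
\begin{equation}\label{EqnCount}
\sum_{z\in E}\ord_z(F)=-n_E,\qquad F_E(o_E)\sim-\frac{t_{E,n_E}}{n_E},\qquad |t_{E,n_E}|=r_E^{n_E}.
\end{equation}

Let $Z$ be the product of the factors $(x-z)^{\ord_z(F)}$ with $z\notin\bigcup_E E$. It is a polynomial, since the poles of $F$ are among the $o_E$. By (\ref{EqnCount}), the function $R$ is obtained from $F$ by moving every zero and pole in $E$ to $b_E$. For $z\in E$ and $x\notin E$, we have $x-z\sim x-b_E$. Hence $|R|=|F|$ outside $\bigcup_E E$ and $(x-b_E)^{n_E}R(x)\sim F_E(x)$ on $E$. With (\ref{EqnCount}), this gives (\ref{PropModel-Bound}) and (\ref{PropModel-Res}).

If $s_{n+1}(\lambda)=0$, then $F=ax^{-n}(1+O(x^{-2}))$ and thus $\sum_z\ord_z(F)z=0$. No point has been moved by more than $\max_E r_E$, and (\ref{PropModel-Sum}) follows.
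\end{proof}

\subsection{An estimate at an arbitrary place}\label{SubsecArbitrary}

\begin{prop}\label{PropArbitrary}
Let $\lambda$ be a nonzero divisor on $\bC_v$ of positive order with leading coefficient $a$. Then
\[
\log|a|_v\leq Dh_v+M_v(\lambda).
\]
\end{prop}
\begin{proof}
Write $h=h_v$ and let $\cE$, $n_E$ and $Z$ be as above. Let $\varepsilon>0$ be rational and take $N$ with $D^N\varepsilon>h$. Since $k$ is infinite, there exists $y\in\bC_v$ with $\log|y|=D^N\varepsilon$ such that $|f^N(z)-y|\geq |y|$ for any root $z$ of $Z$. Let $Y$ be the multiset of the $D^N$ roots of $f^N(x)-y$ and put
\[
\gamma(z)=D^{-N}\sum_{x\in Y}\log|x-z|=D^{-N}\log|f^N(z)-y|.
\]
By (\ref{EqnGreen}), we have $g_v=\varepsilon$ on $Y$, and $\gamma(z)=g_v(z)$ whenever $\gamma(z)>\varepsilon$.

Choose $b_E$ in a residue class of $E$ not meeting $Y$ and put $\gamma_E=\gamma(b_E)$. Then $|R|\leq 1$ on $Y$ by Proposition \ref{PropModel} (\ref{PropModel-Bound}). Since $\gamma$ is positive at the roots of $Z$, averaging $\log|R|$ over $Y$ gives
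\[
\log|a|\leq\sum_E n_E\gamma_E.
\]
The discs with $\gamma_E\leq\varepsilon$ contribute at most $\varepsilon\,\#\Supp(\lambda)$.

Suppose $\gamma_E>\varepsilon$. Let $p_E$ be the number of residue classes of $E$ meeting $Y$, and let $m_E$ be the number of points of $\Supp(\lambda)$ in the other residue classes of $E$. Each of these points satisfies $g_v(z)=\gamma(z)=\gamma_E$. Since $n_E\leq m_E+p_E-1$, we obtain
\begin{equation}\label{EqnArbitrary}
\log|a|\leq \varepsilon\,\#\Supp(\lambda)+M_v(\lambda)+{\sum}'p_E\gamma_E,
\end{equation}
where the last sum is over the discs with $\gamma_E>\varepsilon$ and $p_E\geq 2$.

Let $E$ be such a disc. It is the smallest closed disc containing some two points of $Y$. By (\ref{EqnGreen}), it lies in $\{\log|z|\leq\max\{h,\varepsilon\}\}$ and thus $\varepsilon<\gamma_E\leq h$. Let $j$ be the least integer with $D^j\gamma_E>h$, so that $1\leq j\leq N$ and $\gamma_E\leq D^{1-j}h$. By (\ref{EqnGreen}) again, we have $\log|f^j(b_E)|=D^j\gamma_E$, while all roots of $f^{N-j}(x)-y$ lie in the open disc $W=\{\log|z|<D^j\gamma_E\}$.

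Let $U$ be a residue class of $E$ meeting $Y$. Then $f^j(U)$ is a residue class of $f^j(E)$ meeting $W$, and $f^j(E)$ contains the point $f^j(b_E)\notin W$. Hence $f^j(U)\supseteq W$, and $U$ contains at least $D^{N-j}$ elements of $Y$. Therefore
\[
p_E\gamma_E\leq Dh\cdot D^{-N}\#(Y\cap E).
\]
Since the discs are disjoint, the last sum of (\ref{EqnArbitrary}) is at most $Dh$. Letting $\varepsilon$ tend to zero gives the proposition.
\end{proof}

\section{Leading terms at a generic place}\label{SecLead}

Let $v$ be generic for $f$. We use the notation of \S\ref{SubsecJulia}. Let $\lambda$ be a nonzero divisor on $\bC_v$ of order $n\geq 1$ with leading coefficient $a$, and let $\cE$ be as in Lemma \ref{LemDiscs}. By Lemma \ref{LemClasses}, we may choose each $b_E$ in a residue class of $E$ not meeting $J$. Then the function $R$ of Proposition \ref{PropModel} satisfies $|R|\leq 1$ on $J$.

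\subsection{Poles of the rational model}\label{SubsecPoles}

We say that $E\in\cE$ is \emph{regular} if any residue class of $E$ meeting $\Supp(\lambda)$ also meets $J$. The next lemma uses the rationality of the coefficients of $\lambda$.

\begin{lem}\label{LemRegular}
Let $E\in\cE$.
\begin{enumerate}
\item\label{LemRegular-Yes} If $E$ is regular, then $E=B_w$ and $b_E\in S_w$ for some $w$. Moreover, we have $g(b_E)=\mu(J\cap E)$, $|t_E|=r_E$ and $n_E=1$, and $\delta_wt_E/\theta$ is a unit with residue in $V_v$.
\item\label{LemRegular-No} If $E$ is not regular, then $n_Eg(b_E)\leq D\sum_{z\in\Supp(\lambda)\cap E}g(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $E$ is regular. Since $e_E\geq 2$, Lemma \ref{LemClasses} gives $E=B_w$ and $b_E\in S_w$, and Lemma \ref{LemTree} (\ref{LemTree-Shell}) gives $g(b_E)=D^{-|w|}=\mu(J\cap E)$. By $\lambda(E)=0$ and Lemma \ref{LemTree} (\ref{LemTree-Sim}), the element $\delta_wt_E/\theta$ is integral with residue
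\[
\sum_{i=1}^D\lambda(U_{wi})\rho_i.
\]
The numbers $\lambda(U_{wi})$ are rational, have sum zero and are not all zero. Since $\dim_\bQ V_v=D-1$, this residue is a nonzero element of $V_v$. Thus $|t_E|=r_E$, and $n_E=1$ by Proposition \ref{PropModel} (\ref{PropModel-Res}).

Suppose that $E$ is not regular. Let $m\geq 1$ be the number of points of $\Supp(\lambda)$ in the residue classes of $E$ not meeting $J$. By Lemma \ref{LemClasses}, each of them satisfies $g(z)=g(b_E)$, and $n_E\leq m+D-1\leq Dm$.
\end{proof}

\subsection{Descent along the tree}\label{SubsecDescent}

We say that a word $w$ is \emph{active} if $U_w$ is contained in no $E\in\cE$. In this case, any $E\in\cE$ meeting $U_w$ is contained in $U_w$. For any word $w$, define
\begin{gather*}
\nu_w=-\sum_{z\in U_w}\ord_z(R),\qquad m_w=D^{|w|+1}\sum_{z\in\Supp(\lambda)\cap U_w}g(z),\\
c_w=a\,\delta_w^{\nu_w}\prod_{z\notin U_w}(x-z)^{\ord_z(R)}\qquad(x\in U_w).
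\end{gather*}
Up to $\sim$, the element $c_w$ does not depend on $x$. The empty word is active, with $\nu_\emptyset=n$ and $c_\emptyset=a$. We also have
\begin{equation}\label{EqnMass}
m_{w1}+\cdots+m_{wD}\leq Dm_w.
\end{equation}

\begin{lem}\label{LemJensen}
If $w$ is active, then $\ell(c_w)\leq 1+m_w$.
\end{lem}
\begin{proof}
Put $j=|w|$. Since $|R|\leq 1$ on $J$, Lemma \ref{LemPotential} yields
\[
0\geq D^j\int_{J\cap U_w}\ell(R(x))\,d\mu(x)=\ell(c_w)+D^j\sum_{z\in U_w}\ord_z(R)g(z).
\]
Hence $\ell(c_w)\leq D^j\sum_{E\subseteq U_w}n_Eg(b_E)$. By Lemma \ref{LemRegular}, the regular discs contribute at most $D^j\mu(J\cap U_w)=1$, and the others contribute at most $m_w$.
\end{proof}

\begin{lem}\label{LemStep}
Let $w$ be an active word of length $j$ with $\nu_w\geq 1$ and $m_w<1$. Then one of the following holds.
\begin{enumerate}
\item\label{LemStep-Stop} We have $\nu_w=1$, and $c_w/\theta$ is a unit with residue in $V_v$.
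\item\label{LemStep-Go} The words $w1,\ldots,wD$ are active and $R$ has no pole in $S_w$. If $z_1,\ldots,z_r$ are the zeros of $R$ in $S_w$, listed with multiplicity, then
\begin{gather}
\sum_{i=1}^D(D\nu_{wi}-\nu_w)=Dr,\label{EqnFlow}\\
c_{wi}\sim c_w\prod_{p=1}^r(\beta_i-f^j(z_p))\prod_{l\neq i}(\beta_i-\beta_l)^{\nu_{wi}-\nu_{wl}},\label{EqnCoeff}\\
\ell(c_{wi})\geq \ell(c_w)+D\nu_{wi}-\nu_w.\label{EqnSize}
\end{gather}
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $b_E\in S_w$ for some $E$. Then $E\subseteq U_w$ and $g(b_E)\geq D^{-j}$. Since $m_w<1$, Lemma \ref{LemRegular} shows that $E$ is regular, and hence $E=B_w$ and $n_E=1$. This applies to any pole in $S_w$, and $U_w=S_w\cup B_w$. Thus $b_E$ is the only pole of $R$ in $U_w$. Now $\nu_w\geq 1$ forces $\nu_w=1$, and $R$ has no zero in $U_w$. By Proposition \ref{PropModel} (\ref{PropModel-Res}), for $x\in E$ we have
\[
c_w\sim\delta_w(x-b_E)R(x)\sim-\delta_wt_E.
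\]
Then Lemma \ref{LemRegular} (\ref{LemRegular-Yes}) gives (\ref{LemStep-Stop}).

Suppose that no $b_E$ lies in $S_w$. If $U_{wi}\subseteq E$, then $B_w\subseteq E\subseteq U_w$. Each $U_{wl}$ then lies in a residue class of $E$ meeting $J$, which implies $b_E\in S_w$. Therefore every $wi$ is active.

We have $\sum_l\nu_{wl}=\nu_w+r$, which is (\ref{EqnFlow}). Let $x\in U_{wi}$. By Lemma \ref{LemTree} (\ref{LemTree-Sim}), we have $\delta_w(x-z_p)\sim\beta_i-f^j(z_p)$, and $\delta_w(x-z)\sim\beta_i-\beta_l$ for any $z\in U_{wl}$ with $l\neq i$. Substitute these and $\delta_{wi}=\delta_w\prod_{l\neq i}(\beta_i-\beta_l)$ into $c_{wi}/c_w$. The exponent of $\delta_w$ becomes $\sum_l\nu_{wl}-\nu_w-r=0$, and we obtain (\ref{EqnCoeff}). Finally, $\ell(\beta_i-\beta_l)=1$ and Lemma \ref{LemTree} (\ref{LemTree-Shell}) give
\[
\ell(c_{wi})\geq\ell(c_w)+r+\sum_l(\nu_{wi}-\nu_{wl})=\ell(c_w)+D\nu_{wi}-\nu_w.\qedhere
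\]
\end{proof}

\begin{lem}\label{LemPower}
Let $w$ be an active word with
\[
\nu_w\geq 1,\qquad \ell(c_w)>\frac{1}{2},\qquad m_w<\frac{1}{2D}.
\]
Then $\nu_w\in\{1,D,D^2,\ldots\}$, and $c_w/\theta$ is a unit with residue in $V_v$.
\end{lem}
\begin{proof}
We proceed by induction on $\nu_w$. We may assume that Lemma \ref{LemStep} (\ref{LemStep-Go}) holds. By (\ref{EqnMass}) and Lemma \ref{LemJensen}, we have $\ell(c_{wi})<3/2$ for any $i$. Then (\ref{EqnSize}) shows that the integer $D\nu_{wi}-\nu_w$ is at most zero. By (\ref{EqnFlow}) and (\ref{EqnCoeff}), it follows that
\[
r=0,\qquad \nu_{wi}=\nu_w/D,\qquad c_{wi}\sim c_w
\]
for any $i$. By (\ref{EqnMass}), some $i$ satisfies $m_{wi}\leq m_w$, and the induction hypothesis applies to $wi$.
\end{proof}

\subsection{Primitive divisors of small mass}\label{SubsecSmallMass}

\begin{prop}\label{PropGeneric}
Suppose that $\lambda$ is primitive and
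\[
n\geq 2,\qquad M_v(\lambda)<\frac{h_v}{2D^3},\qquad \log|a|_v>-\frac{h_v}{2}.
\]
Then $n=D^m-1$ for some $m\geq 1$, and $a$ is a unit with residue in $\bQ$.
\end{prop}
\begin{proof}
We have $m_\emptyset<1/(2D^2)$, and thus $m_i<1/(2D)$ for any word $i$ of length one. Since $n\geq 2$, the empty word satisfies Lemma \ref{LemStep} (\ref{LemStep-Go}). By Lemma \ref{LemJensen} and (\ref{EqnSize}), each of the $D$ integers $D\nu_i-n$ is at most one. They are congruent modulo $D$, they are nonzero by Lemma \ref{LemPrimitive}, and their sum is $Dr\geq 0$. Hence $n\equiv -1\bmod D$ and there are two possibilities.
\begin{itemize}
\item We have $r=0$, one of these integers is $D\nu_{i_0}-n=1-D$, and the others are equal to one. In this case, put $\zeta=\beta_{i_0}$.
\item We have $r=1$ and all of these integers are equal to one. In this case, put $\zeta=z_1$.
\end{itemize}

We claim $\ell(\zeta)\leq 1$. This is clear in the first case. In the second case, every zero and pole of $R$ other than $z_1$ lies in some $U_i$. Since the words $i$ are active, so does every $E\in\cE$. As $s_{n+1}(\lambda)=0$ by Lemma \ref{LemPrimitive}, the claim follows from Proposition \ref{PropModel} (\ref{PropModel-Sum}).

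Let $i$ satisfy $D\nu_i-n=1$. Then $\ell(\beta_i-\zeta)=1$ by the claim, and (\ref{EqnCoeff}) gives
\[
c_i\sim a(\beta_i-\zeta).
\]
In particular $\ell(c_i)>1/2$. By Lemma \ref{LemPower}, the integer $\nu_i=(n+1)/D$ is a power of $D$ and $c_i/\theta$ is a unit. Hence $a$ is a unit. Let $\bar{a}$ and $\bar{\zeta}$ be the residues of $a$ and $\zeta/\theta$. The same lemma gives
\[
\bar{a}(\rho_i-\bar{\zeta})\in V_v.
\]
In the first case this also holds for $i=i_0$, where the left-hand side is zero. Thus it holds for all $i$. Taking differences yields $\bar{a}V_v\subseteq V_v$, and $\bar{a}\in\bQ$ by (\ref{EqnGeneric}).
\end{proof}

\section{Lower bounds for canonical heights}\label{SecProof}

In \S\ref{SubsecCancel} and \S\ref{SubsecLehmer}, we fix a set $G$ of $s\geq 1$ generic places satisfying (\ref{EqnHyp}).

\subsection{Cancellation by periodic points}\label{SubsecCancel}

By a $K$-divisor, we mean a divisor on $\bar{K}$ which is invariant under $\mathrm{Gal}(\bar{K}/K)$. For a $K$-divisor $\lambda$, we have $s_m(\lambda)\in K$, and we put $M(\lambda)=\sum_vM_v(\lambda)$. Suppose that $\lambda$ is nonzero of positive order with leading coefficient $a$, and that $M(\lambda)<h_G/4$. Then Proposition \ref{PropArbitrary} and (\ref{EqnHyp}) give
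\begin{equation}\label{EqnOutside}
\sum_{v\notin G}\log|a|_v<\frac{h_G}{2}.
\end{equation}

\begin{lem}\label{LemGlobal}
Let $\lambda$ be a nonzero primitive $K$-divisor of order $n\geq 2$ with $M(\lambda)<h_G/(2D^3)$. Then $n=D^m-1$ for some $m\geq 1$, and at any $v\in G$ the leading coefficient $a$ of $\lambda$ is a unit with residue in $\bQ$.
\end{lem}
\begin{proof}
For $v\in G$, Proposition \ref{PropGeneric} shows that $\log|a|_v$ is either zero or at most $-h_v/2$. If the latter occurred at some $v\in G$, then (\ref{EqnOutside}) would contradict the product formula. Thus Proposition \ref{PropGeneric} applies at every $v\in G$.
\end{proof}

\begin{lem}\label{LemPeriodic}
For any $m\geq 1$, there exists a primitive $K$-divisor $\tau_m$ of order $D^m-1$ with leading coefficient one whose support consists of preperiodic points.
\end{lem}
\begin{proof}
Let $\Pi$ be the divisor of roots of $f^m(x)-x$. At a generic place, these roots lie in $J$, where $|(f^m)'|>1$. Hence they are simple. Since $f$ permutes them, we have $f_*\Pi=\Pi$, and thus
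\[
\tau_m=D^{-1}f^*\Pi-\Pi
\]
is primitive. As $f^*\Pi$ is the divisor of roots of $f^{m+1}(x)-f(x)$, the series (\ref{EqnLog}) for $\tau_m$ equals
\[
\frac{1}{D}\log\frac{f^{m+1}(x)}{f^m(x)^D}+\frac{1}{D}\log\left(1-\frac{f(x)}{f^{m+1}(x)}\right)-\log\left(1-\frac{x}{f^m(x)}\right).
\]
The first term is $O(x^{-2D^m})$, the second is $O(x^{-D(D^m-1)})$ and the third is $x^{1-D^m}+O(x^{-D^m})$.
\end{proof}

\begin{prop}\label{PropGap}
Let $\lambda$ be a nonzero primitive $K$-divisor of order at least two. If $M(\lambda)<h_G/(2D^3)$, then $M(\lambda)=0$.
\end{prop}
\begin{proof}
Suppose $M(\lambda)>0$. Let $\Lambda$ be the set of divisors obtained by adding to $\lambda$ a finite $\bQ$-linear combination of the $\tau_m$. All local heights vanish at preperiodic points. Hence any $\lambda'\in\Lambda$ is a nonzero primitive $K$-divisor of order at least two with $M(\lambda')=M(\lambda)$.

We claim that the order is unbounded on $\Lambda$. Fix $v_0\in G$ and let $\lambda'\in\Lambda$. By Lemma \ref{LemGlobal}, the order of $\lambda'$ is $D^m-1$ for some $m$, and its leading coefficient $a$ satisfies $|a-q|_{v_0}<1$ for some $q\in\bQ$. If $a\neq q$, then $\lambda'-q\tau_m\in\Lambda$ has the leading coefficient $a-q$, which is not a unit at $v_0$. This contradicts Lemma \ref{LemGlobal}. Thus $a=q$, and $\lambda'-q\tau_m$ has larger order than $\lambda'$. The claim follows.

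Choose a place $v$ with $M_v(\lambda)>0$. Let $z_0,\ldots,z_p$ be the points of $\Supp(\lambda)$ at which $g_v$ is positive and put $Q(x)=\prod_{i=1}^p(x-z_i)$. For any $j\geq 0$, take $\lambda'\in\Lambda$ of order greater than $p+D^j$. Then $\sum_z\lambda'(z)Q(z)f^j(z)=0$. Since $\lambda'$ and $\lambda$ agree wherever $g_v$ is positive, this means
\[
\lambda(z_0)Q(z_0)f^j(z_0)=-\sum_{g_v(z)=0}\lambda'(z)Q(z)f^j(z).
\]
If $g_v(z)=0$, then $\log|z|_v$ and $\log|f^j(z)|_v$ are at most $h_v$ by (\ref{EqnGreen}). As $|\lambda'(z)|_v\leq 1$, the ultrametric inequality bounds the right-hand side independently of $j$. On the other hand, $\lambda(z_0)Q(z_0)\neq 0$ and $|f^j(z_0)|_v$ tends to infinity. This is a contradiction.
\end{proof}

\subsection{The Lehmer inequality}\label{SubsecLehmer}

\begin{thm}\label{ThmLehmer}
Any $\alpha\in\bar{K}$ with $\hh(\alpha)>0$ satisfies
\[
[K(\alpha):K]\,\hh(\alpha)\geq c(D,s)\,h_G.
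\]
\end{thm}
\begin{proof}
Put $\alpha_j=f^j(\alpha)$ and let $X_j$ be the $K$-divisor which is the sum of the distinct conjugates of $\alpha_j$. Write
\[
H_j=M(X_j)=[K(\alpha_j):K]\,\hh(\alpha_j),\qquad d_j=[K(\alpha_j):K(\alpha_{j+1})]\leq D.
\]
Then $f_*X_j=d_jX_{j+1}$ and $H_{j+1}=(D/d_j)H_j$. Put $N=D^{s+1}$ and suppose that the theorem fails, namely
\begin{equation}\label{EqnContra}
D^{N+2}H_0<D^{-s-3}h_G.
\end{equation}

We have $d_j=1$ for any sufficiently large $j$. Let $j_0<\cdots<j_N$ be the first $N+1$ indices $j$ with $d_j<D$. Then $H_{j_p}\leq H_{j_p+1}\leq D^{p+1}H_0$. For $0\leq p\leq N$, consider the primitive $K$-divisor
\[
\lambda_p=X_{j_p}-\frac{d_{j_p}}{D}f^*X_{j_p+1}.
\]
Its support lies in $f^{-1}(\Supp(X_{j_p+1}))$. Hence $M(\lambda_p)\leq H_{j_p+1}$, and any point of $\Supp(\lambda_p)$ has canonical height $D^{j_p}\hh(\alpha)$. In particular, these supports are pairwise disjoint.

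Choose $v_0\in G$ with $h_{v_0}$ maximal, and use the notation of \S\ref{SubsecJulia} at $v_0$. By (\ref{EqnContra}), we have $g_{v_0}(\alpha_{j_p})<h_{v_0}$. Thus $\alpha_{j_p}$ lies in some $U_i$ and is not a critical point of $f$. Therefore $\lambda_p(\alpha_{j_p})=1-d_{j_p}/D\neq 0$, and $\lambda_0,\ldots,\lambda_N$ are linearly independent.

Since there are $N$ words of length $s+1$, we can find a nonzero $\bQ$-linear combination $\lambda$ of the $\lambda_p$ such that
\begin{equation}\label{EqnNeutral}
\lambda(U_w)=0\qquad\text{for any }w\text{ with }|w|=s+1.
\end{equation}
It is a primitive $K$-divisor. By (\ref{EqnHeight}) and (\ref{EqnContra}), it satisfies
\begin{equation}\label{EqnSmall}
0<M(\lambda)\leq\sum_{p=0}^ND^{p+1}H_0<D^{-s-3}h_G<\frac{h_G}{2D^3}.
\end{equation}
By Lemma \ref{LemPrimitive} and Proposition \ref{PropGap}, the order of $\lambda$ is one. Thus its leading coefficient is $a=-\sum_z\lambda(z)z\in K^\times$.

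By (\ref{EqnSmall}) and Lemma \ref{LemTree} (\ref{LemTree-Shell}), the support of $\lambda$ meets no $S_w$ with $|w|\leq s$. Hence it is covered by the open discs $U_w$ with $|w|=s+1$. Then (\ref{EqnNeutral}) shows that $|a|_{v_0}$ is less than their common radius:
\[
\log|a|_{v_0}<(1-s(D-1))h_{v_0}\leq -s\,h_{v_0}.
\]
For any other $v\in G$, (\ref{EqnSmall}) and (\ref{EqnGreen}) give $\log|a|_v\leq h_v\leq h_{v_0}$. Together with (\ref{EqnOutside}), we obtain
\[
\sum_v\log|a|_v<-s\,h_{v_0}+(s-1)h_{v_0}+\frac{h_G}{2}<0,
\]
which contradicts the product formula.
\end{proof}

\begin{cor}\label{CorFactors}
Let $\beta\in K$ satisfy $\hh(\beta)>0$. For any $j\geq 0$, the number of irreducible factors of $f^j(x)-\beta$ over $K$, counted with multiplicity, is at most $\hh(\beta)/(c(D,s)h_G)$.
\end{cor}
\begin{proof}
Any root has canonical height $D^{-j}\hh(\beta)$. By Theorem \ref{ThmLehmer}, its degree over $K$ is at least $D^jc(D,s)h_G/\hh(\beta)$.
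\end{proof}

In particular, the pair $(f,\beta)$ is eventually stable in the sense of Jones--Levy \cite{JL}.

\subsection{General polynomials}\label{SubsecExamples}

If every place with $h_v>0$ is generic and there is at least one such place, then (\ref{EqnHyp}) holds for the set $G$ of all of them. We verify (\ref{EqnGeneric}) in two situations.

\begin{lem}\label{LemCriterion}
Let $f_0\in k[x]$ be monic and centered of degree $D$, with roots $\rho_1,\ldots,\rho_D$. Let $V$ be the $\bQ$-span of the $\rho_i-\rho_l$. Then $V$ satisfies (\ref{EqnGeneric}) in each of the following cases.
\begin{enumerate}
\item\label{LemCriterion-Gal} We have $f_0\in\bQ[x]$ with Galois group the symmetric group $\mathfrak{S}_D$, and $f_0$ is not of the form $x^3+b$.
\item\label{LemCriterion-Tr} The coefficients of $1,x,\ldots,x^{D-2}$ in $f_0$ are algebraically independent over $\bQ$.
\end{enumerate}
\end{lem}
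\begin{proof}
Since $\sum_i\rho_i=0$, the space $V$ is also the span of the $\rho_i$. Put $F=\{u\in k\mid uV\subseteq V\}$.

In the case (\ref{LemCriterion-Gal}), the space $V$ is a nonzero quotient of the irreducible standard representation of $\mathfrak{S}_D$. Hence $\dim_\bQ V=D-1$. The ring $F$ embeds linearly into $V$. Thus it is a field of degree at most $D-1$, and it is a Galois stable subfield of the splitting field of $f_0$. Any quotient of $\mathfrak{S}_D$ of order at most $D-1$ has order at most two. Therefore, if $F\neq\bQ$, then $F$ is generated by a square root of the discriminant of $f_0$. Multiplication by this square root identifies $V$ with its twist by the sign character. A transposition has trace $D-3$ on $V$, so that $D=3$ and $\dim_FV=1$. Then $\rho_1/\rho_2\in F$ is fixed by a cycle of length three, which gives $\rho_1/\rho_2=\rho_2/\rho_3=\rho_3/\rho_1$. This ratio is a primitive cube root of unity and $f_0=x^3-\rho_1^3$, contrary to the assumption.

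In the case (\ref{LemCriterion-Tr}), the elements $\rho_1,\ldots,\rho_{D-1}$ are algebraically independent and $V$ is the space of linear forms in them. For any $u\in F$, the identity $(u\rho_1)\rho_2=(u\rho_2)\rho_1$ shows that $\rho_1$ divides the linear form $u\rho_1$. Hence $u\in\bQ$.
\end{proof}

\begin{cor}\label{CorZ}
Let $K=k(t)$ and let $e\geq 1$ be an integer. Let $f=x^D+\sum_{i=2}^Da_ix^{D-i}$ with $a_i\in k[t]$ and $\deg(a_i)\leq ie$. Let $f_0\in k[x]$ be obtained by replacing each $a_i$ with its coefficient of $t^{ie}$. If $f_0$ satisfies a condition of Lemma \ref{LemCriterion}, then
\[
\hh(\alpha)\geq \frac{D^{-D^2-6}\,e}{[K(\alpha):K]}
\]
for any $\alpha\in\bar{K}$ with $\hh(\alpha)>0$. Among the polynomials $f$ for which all coefficients of the $a_i$ are integers in $[-H,H]$, the proportion satisfying this assumption tends to one as $H\to\infty$.
\end{cor}
\begin{proof}
We have $h_v=0$ for $v\neq\infty$ and $h_\infty=e$. For $\theta=t^e$, the $\rho_i$ are the roots of $f_0$. Thus Theorem \ref{ThmLehmer} applies with $G=\{\infty\}$. The generic monic centered polynomial has Galois group $\mathfrak{S}_D$, and its specializations with a smaller group form a thin set. Since thin sets have density zero among integral points \cite[Chapter 3]{Ser}, the last assertion follows.
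\end{proof}

\begin{rmk}\label{RmkSharp}
In Corollary \ref{CorZ}, let $\beta=ut^e$ with $u\in k$ and $f_0(u)\neq 0$. Then $\hh(\beta)=e$ by Lemma \ref{LemTree} (\ref{LemTree-Shell}). Any root $\alpha$ of $f^j(x)-\beta$ satisfies $0<[K(\alpha):K]\,\hh(\alpha)\leq e$, and the corollary shows that its degree tends to infinity with $j$. Hence only the factor depending on $D$ can be improved.
\end{rmk}

\begin{cor}\label{CorGeneral}
Let $k=\bC$. Let $\Delta$ be an effective divisor of $K$, supported at $s$ places, whose degree is greater than twice the genus of $K$. Then, for any $(a_2,\ldots,a_D)\in\bigoplus_{i=2}^DH^0(i\Delta)$ outside a countable union of proper Zariski closed subsets, the polynomial $f=x^D+\sum_{i=2}^Da_ix^{D-i}$ satisfies (\ref{EqnLehmer}) with $c=c(D,s)$.
\end{cor}
\begin{proof}
Let $G$ be the support of $\Delta$. We have $h_v=0$ for $v\notin G$. For $v\in G$, choose $\theta\in K$ whose pole order at $v$ equals the multiplicity of $v$ in $\Delta$. By the Riemann--Roch theorem, the divisors $i\Delta$ have no base point. Thus the linear map sending $(a_i)_i$ to the residues of the $a_i/\theta^i$ at $v$ is surjective onto $\bC^{D-1}$. Outside a countable union of proper Zariski closed subsets, these $D-1$ residues are algebraically independent over $\bQ$ for each $v\in G$. Then $h_v=\log|\theta|_v\geq 1$, and $v$ is generic by Lemma \ref{LemCriterion} (\ref{LemCriterion-Tr}). Now the corollary follows from Theorem \ref{ThmLehmer}.
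\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak} M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem{Ben} R. L. Benedetto, \emph{Heights and preperiodic points of polynomials over function fields}, Int. Math. Res. Not. \textbf{2005}, no.~62, 3855--3866.

\bibitem{Ben_Book} R. L. Benedetto, \emph{Dynamics in one non-archimedean variable}, Grad. Stud. Math. \textbf{198}, Amer. Math. Soc., 2019.

\bibitem{CS} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{Den} L. Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. \textbf{294} (1992), 213--223.

\bibitem{Dim} V. Dimitrov, \emph{A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545.

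\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{HS1} P. Habegger and H. Schmidt, \emph{Lower bounds for the canonical height of a unicritical polynomial and capacity}, arXiv:2111.01870.

\bibitem{HS2} P. Habegger and H. Schmidt, \emph{Dynamical canonical heights and finite trees}, arXiv:2608.00774.

\bibitem{HiSi} M. Hindry and J. H. Silverman, \emph{On Lehmer's conjecture for elliptic curves}, S\'{e}minaire de Th\'{e}orie des Nombres, Paris 1988--1989, Progr. Math. \textbf{91}, Birkh\"{a}user, 1990, 103--116.

\bibitem{Ing} P. Ingram, \emph{Lower bounds on the canonical height associated to the morphism $\phi(z)=z^d+c$}, Monatsh. Math. \textbf{157} (2009), 69--89.

\bibitem{JL} R. Jones and A. Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory \textbf{13} (2017), 2299--2318.

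\bibitem{Loo} N. R. Looper, \emph{A lower bound on the canonical height for polynomials}, Math. Ann. \textbf{373} (2019), 1057--1074.

\bibitem{Mel} J. Mello, \emph{Dobrowolski-type lower bounds for canonical heights of polynomials of Frobenius type}, arXiv:2611.32713.

\bibitem{Ser} J.-P. Serre, \emph{Topics in Galois theory}, second edition, A K Peters, 2008.

\bibitem{Sil_ADS} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. \textbf{241}, Springer, 2007.

\bibitem{Sil_Ell} J. H. Silverman, \emph{A Lehmer-type lower bound for the canonical height on elliptic curves over function fields}, arXiv:2402.14771.

\bibitem{Smy} C. J. Smyth, \emph{On the product of the conjugates outside the unit circle of an algebraic integer}, Bull. London Math. Soc. \textbf{3} (1971), 169--175.

\end{thebibliography}

\end{document}
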